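\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\def\div{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\hpsi}{\widehat\psi}

\title[Optimal isoperimetric inequalities for $a$-harmonic functions]{Optimal isoperimetric inequalities for $a$-harmonic functions on surfaces and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
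For every elliptic equation $\div(a(|\nabla u|)\nabla u)=0$ we find the optimal convexity property of the length of the level curves on nonpositively curved annuli. This sharpens a theorem of Adamowicz and Veronelli and removes its growth and boundary regularity assumptions. We also settle, for every operator, their conjecture on the necessity of nonpositive curvature.

In $\R^n$ we show that their inequality holds for the convex hulls of the level sets of an arbitrary condenser, and we find the best exponent for each intrinsic volume. For the level sets themselves the inequality fails in every dimension $n\ge3$, both on nonconvex annuli in $\R^n$ and on convex rings in Cartan--Hadamard manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how convex the measure of the level sets of an $a$-harmonic function has to be, as a function of the level. In the plane, inequalities of this type are due to Longinetti~\cite{long,long-jde}, Laurence~\cite{la} and Alessandrini~\cite{al}; see also~\cite{xiao}. Adamowicz and Veronelli extended them to nonpositively curved surfaces, first for harmonic functions~\cite{av1} and then for a class of quasilinear equations~\cite{av}. Their inequality sees the operator only through one constant, and it is modelled on the $p$-harmonic equation. They leave open the necessity of the curvature assumption and the case of higher dimensions. We address all three points.

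We begin with the setting. Let $0<S\le\infty$, let $a\in C^1(0,S)$ be positive, and put $F(s):=sa(s)$. Our only standing assumption is ellipticity:
\begin{equation}\label{E}\tag{E}
\delta(s):=\frac{sF'(s)}{F(s)}=1+\frac{sa'(s)}{a(s)}>0\qquad\hbox{for }0<s<S.
\end{equation}
Set $A(\xi):=a(|\xi|)\xi$ and $A(0):=0$. By~\eqref{E}, the field $A$ is strictly monotone. A function $u$ on an open subset of a smooth Riemannian manifold is \emph{$a$-harmonic} if it is locally Lipschitz, $\operatorname{ess\,sup}|\nabla u|<S$ on each compact set, and $\div A(\nabla u)=0$ weakly. This includes the solutions studied in~\cite{av}, which are of class $C^1$; see~\cite[Lemma 3.2]{av}.

An \emph{annulus} in $M^n$ is an open set $\Om$ homeomorphic to $\mathbb S^{n-1}\times\R$. Nothing is required of its boundary. For $t_1<t_2$ we consider the Dirichlet problem
\begin{equation}\label{DP}\tag{DP}
\begin{cases}
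\div(a(|\nabla u|)\nabla u)=0\quad\hbox{in }\Om,\\
u\to t_1\hbox{ at one end of }\Om,\quad u\to t_2\hbox{ at the other end.}
\end{cases}
\end{equation}
For $t\in(t_1,t_2)$ let
\[
L(t):=\mathcal H^{n-1}(\{u=t\}),\qquad \Phi:=\int_{\{u=t\}}F(|\nabla u|)\,d\mathcal H^{n-1}.
\]
If $u$ is $C^1$ without critical points, the \emph{flux} $\Phi$ is independent of $t$. We write $\Theta_m(x):=x^m/m$ for $m\ne0$ and $\Theta_0(x):=\log x$.

The main result of~\cite{av}, Theorem 1.1 there, concerns $C^{1,\alpha}$ annuli in surfaces with Gauss curvature $K\le0$. It assumes that $0<\inf\delta\le\sup\delta\le\beta<\infty$, that $F(0+)=0$, and that $\log a$ is bounded on one side on $(0,1]$. The conclusion is that
\begin{equation}\label{AV}
\Theta_{1-1/\beta}(L)\ \hbox{is convex, that is,}\quad (L')^2\le\beta LL''.
\end{equation}

To state the optimal form of~\eqref{AV}, define a function $\psi$ on the open interval $J:=\{1/F(s):0<s<S\}$ by
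\[
\psi(w):=w\,\delta(s),\qquad w=1/F(s).
\]
Let $\hpsi$ be its least concave majorant. It is either positive and continuous, or identically $+\infty$, in which case $1/\hpsi:=0$. Let $\Psi\in C^2(J)$ solve
\begin{equation}\label{Psi}
\Psi''=-\Psi'/\hpsi,\qquad\Psi'>0.
\end{equation}
This determines $\Psi$ up to an increasing affine map.

\begin{theorem}[Isoperimetric inequality for all elliptic operators]\label{thm1}
Let $a$ satisfy~\eqref{E} and let $u$ solve~\eqref{DP} in a two-dimensional annulus with $K\le0$. Then $u$ is $C^1$ and has no critical points in $\{t_1<u<t_2\}$, $L\in W^{2,1}_{loc}(t_1,t_2)$, and
\begin{equation}\label{main}
\Psi(L/\Phi)\ \hbox{is convex, that is,}\quad L''\ge\frac{(L')^2}{\Phi\,\hpsi(L/\Phi)}\quad\hbox{a.e.\ in }(t_1,t_2).
\end{equation}
Equality holds on an open interval $I$ if and only if the metric on $u^{-1}(I)$ has the form $dr^2+(c_0+c_1r)^2d\theta^2$ with $\theta\in\R/\mathbb Z$, the function $u$ depends only on $r$, and either $c_1=0$ or $\psi(L/\Phi)=\hpsi(L/\Phi)$ on $I$.
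\end{theorem}

If $\delta\le\beta$, then $\hpsi(w)\le\beta w$. Hence~\eqref{main} implies~\eqref{AV}, and no assumption on $a$ beyond $0<\delta\le\beta$ is needed. If $\psi$ is concave, one can take $\Psi'(w)=F^{-1}(1/w)$, and every radial solution in the plane gives equality. For $a\in C^2$ we have $d\psi/dw=\delta-s\delta'/\delta$, so $\psi$ is concave exactly when this expression is nondecreasing in $s$.

\begin{ex}[The $p$-harmonic equation]
Here $\psi(w)=(p-1)w$, and~\eqref{main} is~\eqref{AV} with $\beta=p-1$.
\end{ex}

\begin{ex}[Minimal and maximal graphs]
For $a(s)=(1+s^2)^{-1/2}$ we have $\psi(w)=w-1/w$ on $(1,\infty)$. Thus $\operatorname{arccosh}(L/\Phi)$ is convex, with equality for catenoids, whereas~\eqref{AV} only says that $\log L$ is convex. Other sharp inequalities for this equation are in~\cite{os,long-jde} and~\cite[Theorem 1.2]{av}; the one of Osserman and Schiffer~\cite{os} also involves the flux. For $a(s)=(1-s^2)^{-1/2}$ we have $\psi(w)=w+1/w$ on $(0,\infty)$, so $\hpsi\equiv\infty$ and~\eqref{main} says that $L$ is convex.
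\end{ex}

\begin{ex}[Subsonic gas flow]
Let $a(s)=(1-\frac{\gamma-1}2s^2)^{1/(\gamma-1)}$ with $\gamma>1$ and $S^2=\frac2{\gamma+1}$. The quantity $x=1-\delta$ increases from $0$ to $1$, and $d\psi/dw=(1+\gamma x^2)/(1-x)$. So $\psi$ is concave, and all radial subsonic flows give equality.
\end{ex}

\begin{ex}[The $(p,q)$-Laplacian]
Let $F(s)=s^\alpha+s^\beta$ with $0<\alpha<\beta$. Then $\delta$ increases from $\alpha$ to $\beta$ and $d\psi/dw=2\delta-\alpha-\beta+\alpha\beta/\delta$. Thus $\psi$ is concave if and only if $\beta\le2\alpha$.
\end{ex}

Our second result shows that neither $\Psi$ nor the curvature assumption can be improved, whatever the operator.

\begin{theorem}[Optimality]\label{thm2}
Let $a$ satisfy~\eqref{E}.
\begin{enumerate}
\item Let $\Theta\in C^2(J)$ with $\Theta'>0$. Then $\Theta(L/\Phi)$ is convex for all solutions of~\eqref{DP} on all flat two-dimensional annuli if and only if $\Theta\circ\Psi^{-1}$ is convex.
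\item Let $\beta=\sup\delta\in(0,\infty]$. A surface $M^2$ has $K\le0$ if and only if $\Theta_{1-1/\beta}(L)$ is convex for all solutions of~\eqref{DP} on all smooth annuli $\Om\Subset M^2$.
\end{enumerate}
\end{theorem}

The flat annuli in (1) need not embed in the plane. Part (2) was proved for harmonic functions in~\cite{av1} and conjectured for $a$-harmonic functions in~\cite[Section 2]{av}. The conjecture has to be read with the least admissible $\beta$; see Remark~\ref{rem-beta}.

We now turn to higher dimensions, where the literal analogue of~\eqref{AV} is false. Note that~\eqref{AV} implies the convexity of $L$. A \emph{convex ring} is a set $G\setminus E$, where $G$ is bounded, open and convex and $E\subset G$ is a compact convex body.

\begin{theorem}[Counterexamples]\label{thm3}
Let $n\ge3$. There are solutions of~\eqref{DP} for which $L$ is not convex
\begin{enumerate}
\item on a smooth annulus in $\R^n$, for any given $a$ satisfying~\eqref{E};
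\item on a convex ring in an $n$-dimensional Cartan--Hadamard manifold, for $a\equiv1$.
\end{enumerate}
\end{theorem}

In $\R^n$ the inequality is restored by passing to convex hulls, and then no topological assumption is needed. Let $V_d$ denote the $d$-th intrinsic volume of a convex body~\cite{sch}. Up to constants, $V_1$, $V_{n-1}$ and $V_n$ are the mean width, the surface area and the volume.

\begin{theorem}[Isoperimetric inequalities in $\R^n$]\label{thm4}
Let $n\ge2$ and let $a$ satisfy~\eqref{E} with $\beta=\sup\delta<\infty$. Let $G\subset\R^n$ be bounded and open, and let $E\subset G$ be compact and nonempty. Suppose that $u\in C(\overline G)$ is $a$-harmonic in $G\setminus E$, with $u=t_1$ on $E$ and $u=t_2>t_1$ on $\partial G$. Let $C_t$ be the convex hull of $\{u\le t\}$. Then, for $1\le d\le n$,
\[
\Theta_{m_d}\big(V_d(C_t)\big)\ \hbox{is convex on }(t_1,t_2),\qquad m_d:=\max\Big\{1-\frac{n-d}{\beta},\ \frac1d\Big(1-\frac{n-1}{\beta}\Big)\Big\}.
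\]
For every $a$, $n$ and $d$ the exponent $m_d$ is the smallest possible, even among smooth convex rings.
\end{theorem}

Observe that $m_{n-1}=1-1/\beta$. The level sets of the $p$-harmonic solution in a convex ring are convex~\cite{lew}. Therefore $(L')^2\le(p-1)LL''$ holds on convex rings in every dimension, and the constant is sharp. In general, balls determine the exponent if $\beta\le n-1-d$, and cylinders determine it otherwise. For $p$-harmonic functions in convex rings, the case $d=1$ can also be obtained from the support function form of the equation~\cite{long,ls}. Monotonicity formulas for other integrals over the level sets are found in~\cite{fmp}.

Theorems~\ref{thm1} and~\ref{thm2} are proved in {\bf Section 2}. As in~\cite{al,av}, we apply the Cauchy--Schwarz inequality to formulas for $L'$ and $L''$. The gain comes from averaging with respect to the flux. In {\bf Section 3} we exclude critical points. The complex representation used in~\cite{av} needs uniform ellipticity, so we prove instead a lower gradient bound which does not involve the ellipticity constants. {\bf Section 4} contains the proofs of Theorems~\ref{thm3} and~\ref{thm4}. In {\bf Appendix A} we construct solutions on thin annuli with almost prescribed Cauchy data. They give all the sharpness statements, and they avoid the Green kernel asymptotics which were the obstacle in~\cite{av}.

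\section{Isoperimetric inequality on surfaces}

For a function $u$ without critical points we write
\[
f:=1/|\nabla u|,\qquad\nu:=f\nabla u,\qquad H:=\div\nu,
\]
and $\delta$ stands for $\delta(1/f)$. On a surface we write $k$ for $H$, and $\tau$ for the rotation of $\nu$ by $\pi/2$. The subscripts $\nu$ and $\tau$ denote directional derivatives. In any dimension,
\begin{equation}\label{eq}
\div A(\nabla u)=\div\big(F(1/f)\nu\big)=F(1/f)\Big(H-\delta\,\frac{f_\nu}{f}\Big).
\end{equation}

The next lemma is a version of~\cite[Lemmas 2.1 and 2.3]{av} with the regularity available for $a\in C^1$.

\begin{lem}\label{lem-L}
Let $u\in C^1\cap W^{2,2}_{loc}$ be an $a$-harmonic function without critical points which maps an oriented surface properly onto an open interval $I$. Then, in the sense of distributions,
\begin{equation}\label{struct}
\div\big(k\nu+(\log f)_\tau\,\tau\big)=-K,\qquad\hbox{and}\qquad k=\delta\,(\log f)_\nu .
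\end{equation}
Moreover, $L\in C^1(I)\cap W^{2,1}_{loc}(I)$, and for a.e.\ $t$
\begin{equation}\label{L12}
L'(t)=\int_{\{u=t\}}kf,\qquad L''(t)=\int_{\{u=t\}}\Big(f_\tau^2+\frac{k^2f^2}{\delta}-Kf^2\Big).
\end{equation}
\end{lem}

\begin{proof}
First let $u$ be smooth, but not necessarily $a$-harmonic. The structure equation of the orthonormal frame $(\nu,\tau)$ is $\div(\nu\div\nu+\tau\div\tau)=-K$. The rotated gradient $\tau/f$ is divergence free, so $\div\tau=(\log f)_\tau$. This gives the first identity in~\eqref{struct}.

Let $\vp\in C_c^\infty(I)$. Testing $k=\div\nu$ with $\vp(u)$, and the identity just proved with $\vp(u)f$, we get
\[
\int\vp'(u)|\nabla u|=-\int\vp(u)k,\qquad-\int\vp'(u)k=\int\vp(u)\Big(kf_\nu+\frac{f_\tau^2}{f}-Kf\Big).
\]
All three identities are stable under local convergence in $C^1\cap W^{2,2}$, so they hold for the function in the statement. For this function~\eqref{eq} gives $f_\nu=kf/\delta$. The coarea formula now yields~\eqref{L12} in the sense of distributions, with locally integrable right-hand sides. Finally, $L$ is continuous because $u$ is a proper $C^1$ submersion.
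\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop-crit} below, Lemma~\ref{lem-L} applies in $\{t_1<u<t_2\}$ and the level curves are connected. Testing the equation with functions of $u$ shows that $\Phi$ is constant. On $\{u=t\}$ consider the probability measure $d\mu=\Phi^{-1}F(|\nabla u|)\,d\mathcal H^1$ and the function $w=1/F(|\nabla u|)$. Then $\int w\,d\mu=L/\Phi$, so $L/\Phi\in J$. By Jensen's inequality,
\[
\int_{\{u=t\}}\delta=\Phi\int\psi(w)\,d\mu\le\Phi\,\hpsi(L/\Phi).
\]
On the other hand, $(L')^2\le\int\delta\cdot\int k^2f^2/\delta$ by the Cauchy--Schwarz inequality. Hence~\eqref{L12} gives
\begin{equation}\label{deficit}
L''-\frac{(L')^2}{\Phi\,\hpsi(L/\Phi)}\ge\int_{\{u=t\}}(f_\tau^2-Kf^2)\ge0.
\end{equation}
In view of~\eqref{Psi}, this is~\eqref{main}.

Suppose that equality holds on $I$. By~\eqref{deficit}, $K=0$ and $f_\tau=0$ in $u^{-1}(I)$, so $f$ is a function of $u$. It is a $C^1$ function, since $F(1/f)=\Phi/L$. Let $r=r(u)$ satisfy $dr/du=f$. Then $|\nabla r|=1$, and $\Delta r=k=\delta f_\nu/f$ is a continuous function of $r$. Now~\eqref{struct} reads $\div(k\nabla r)=0$. Testing with functions of $r$ shows that $kL$ is a constant $c_1$. By~\eqref{L12} we have $dL/dr=kL$, so $L=c_0+c_1r$. Thus $\Delta r=c_1/(c_0+c_1r)$, the function $r$ is smooth, and its gradient flow puts the metric in the stated form.

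For a solution depending only on $r$ in such a metric, \eqref{L12} gives $(L')^2=\Phi\,\psi(L/\Phi)L''$ and $L'=c_1f$. So equality holds exactly when $c_1=0$ or $\psi(L/\Phi)=\hpsi(L/\Phi)$ on $I$.
\end{proof}

To prove optimality we test the inequality on arbitrary Cauchy data. Let $\Sigma\subset M^n$ be a smooth embedded $(n-1)$-sphere with unit normal $\nu$, second fundamental form $h$ and mean curvature $H$. For $f\in C^\infty(\Sigma)$ with $f>1/S$ put
\begin{gather*}
L_0:=\mathcal H^{n-1}(\Sigma),\qquad \Phi_0:=\int_\Sigma F(1/f),\qquad L_1:=\int_\Sigma Hf,\\
L_2:=\int_\Sigma\Big[|\nabla^\Sigma f|^2+\Big(H^2-|h|^2-\Ric(\nu,\nu)+\frac{H^2}{\delta(1/f)}\Big)f^2\Big].
\end{gather*}
The following lemma is proved in Appendix A.

\begin{lem}\label{lem-test}
Let $\Theta\in C^2(J)$ with $\Theta'>0$. Suppose that $\Theta(L/\Phi)$ is convex for all $C^1$ solutions of~\eqref{DP} without critical points on smooth annuli in a neighbourhood of $\Sigma$. Then, for every $f$ as above,
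\begin{equation}\label{test}
\Phi_0\,\Theta'(L_0/\Phi_0)\,L_2+\Theta''(L_0/\Phi_0)\,L_1^2\ge0 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In both parts, Theorem~\ref{thm1} shows that the stated condition implies the convexity. We prove the converses.

(1) If $\Theta\circ\Psi^{-1}$ is not convex, then $\Theta''(\ell)<-\Theta'(\ell)/\hpsi(\ell)$ for some $\ell\in J$. The number $\hpsi(\ell)$ is the supremum of the averages of $\psi$ over two-point distributions with mean $\ell$. Hence there is a smooth $w:\R/\mathbb Z\to J$ such that
\[
\int_0^1w\,d\theta=\ell\qquad\hbox{and}\qquad\Theta'(\ell)+D\,\Theta''(\ell)<0,\quad\hbox{where }D:=\int_0^1\psi(w)\,d\theta.
\]
Let $\Sigma$ be $\R/\mathbb Z$ with the length element $w\,d\theta$. Define $f\in C^1(\Sigma)$ by $F(1/f)=1/w$, and put $k=N\delta(1/f)/f$ for a constant $N$. With $H=h=k$ and $\Ric=0$, the above quantities are
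\[
L_0=\ell,\qquad\Phi_0=1,\qquad L_1=ND,\qquad L_2=N^2D+\int_\Sigma f_\tau^2 .
\]
For large $N$ they violate~\eqref{test}. They still do so after we replace $(f,k)$ by a smooth pair which is close in $C^1\times C^0$. These data are realized by the curve $\{r=0\}$ in the flat metric $dr^2+(1+kr)^2w^2d\theta^2$, with $|r|$ small. By Lemma~\ref{lem-test}, $\Theta(L/\Phi)$ is not convex for some solution on a flat annulus.

(2) Let $\Sigma$ be the geodesic circle of small radius $\rho$ about a point $x_0$, and let $f\equiv1/s$. For $\Theta=\Theta_{1-1/\beta}$, inequality~\eqref{test} reads $L_0L_2\ge L_1^2/\beta$, that is,
\[
\int_\Sigma K\le\frac1{\delta(s)}\int_\Sigma k^2-\frac1{\beta L_0}\Big(\int_\Sigma k\Big)^2 .
\]
Letting $\delta(s)\to\beta$, we obtain $\int_\Sigma K\le\beta^{-1}\int_\Sigma(k-\bar k)^2$, where $\bar k$ is the mean of $k$. Since $k=1/\rho+O(\rho)$, the right-hand side is $O(\rho^3)$. Dividing by $2\pi\rho$ and letting $\rho\to0$ gives $K(x_0)\le0$.
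\end{proof}

\begin{rem}\label{rem-beta}
Part (2) may fail if $\beta>\sup\delta$. Take $a\equiv1$ and any $\beta>1$, and let $M^2=\{r<\rho\}$ be a small geodesic disc in the unit sphere. Along a closed curve, the second arclength derivative of $\phi=1-\cos r$ is $\cos r-k\phi_\nu$. Multiplying by $f^2$ and integrating by parts gives
\[
\cos\rho\int f^2\le\rho\int(2f|f_\tau|+|k|f^2),\qquad\hbox{whence}\qquad\int f^2\le C\rho^2\int(f_\tau^2+k^2f^2).
\]
Harmonic solutions of~\eqref{DP} have no critical points, by conformal invariance. If $C\rho^2\le1-1/\beta$, then~\eqref{L12} gives $\beta L''\ge\int k^2f^2\ge(L')^2/L$ on every annulus in $M^2$, although $K\equiv1$.
\end{rem}

\section{Absence of critical points}

We call $a$ \emph{nondegenerate} if $S=\infty$, \eqref{E} holds, and $a$ is constant near $0$ and near $\infty$. The equation is then uniformly elliptic, and we use the following classical facts; see~\cite[Chapter 4]{lu} and~\cite{lie}. On a smooth relatively compact domain, the Dirichlet problem with smooth data has a unique $W^{1,2}$ solution. Bounded weak solutions belong to $W^{2,2}_{loc}$ and satisfy local $C^{1,\gamma}$ estimates, in the interior and at smooth boundary portions with smooth data. They are smooth if $a$ is.

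For every $a$ satisfying~\eqref{E}, the weak maximum and comparison principles follow from the strict monotonicity of $A$.

\begin{prop}\label{prop-crit}
Under the assumptions of Theorem~\ref{thm1}, in the set $\{t_1<u<t_2\}$ we have $u\in C^1\cap W^{2,2}_{loc}$ and $\nabla u\ne0$. Each level set $\{u=t\}$, $t_1<t<t_2$, is a single closed curve.
\end{prop}

\begin{proof}
Fix $t_1<b_1<b_2<t_2$. For a small $\ep_0>0$ the set $Z=\{b_1-\ep_0\le u\le b_2+\ep_0\}$ is compact, and $|\nabla u|\le s_0<S$ a.e.\ on $Z$. Changing $F$ beyond $s_0$, we may assume that $S=\infty$ and that $F(s)=cs$ for large $s$. Choose smooth nondegenerate $a_i$ such that $F_i(s)=sa_i(s)$ converges to $F$ locally uniformly in $(0,\infty)$ and $|F_i(s)-cs|\le C$. Let $A_i$ be the corresponding fields. All constants below are independent of $i$.

\smallskip
\emph{Step 1: approximating problems.} A regular level set of a smooth uniform approximation of $u$, at a level close to $b_l$, is compact and separates the ends of $\Om$. So one of its components is noncontractible. In this way we find, for large $i$ and $l=1,2$, smooth noncontractible Jordan curves $\Gamma_{i,l}$ on which $|u-b_l|<1/i$. They bound an annulus $D_i$. By the maximum principle, $u\le b_l+1/i$ on the side of $\Gamma_{i,l}$ containing the first end, and $u\ge b_l-1/i$ on the other side. Hence
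\[
\{b_1+1/i<u<b_2-1/i\}\subset D_i\subset\{b_1-1/i\le u\le b_2+1/i\}\subset Z.
\]
Let $\vartheta_i$ be the continuous function which equals $b_1$ below $b_1+1/i$, equals $b_2$ above $b_2-1/i$, and is affine in between. Then $v_i:=\vartheta_i(u)$ equals $b_1$ and $b_2$ on the two components of $\Om\setminus D_i$. Let $u_i$ be $a_i$-harmonic in $D_i$ and equal to $v_i$ outside $D_i$.

The function $u_i$ has no critical points in $D_i$, by a classical argument (cf.~\cite{al} and~\cite[Lemma 3.5]{av}). Indeed, it solves a linear elliptic equation with smooth coefficients. At a critical point $x_0$, the function $u_i-u_i(x_0)$ would have at least four sectors of alternating sign, by the Hartman--Wintner theorem~\cite{hw}. But its positivity and negativity sets in $\overline{D_i}$ are connected, by the maximum principle. This contradicts the Jordan curve theorem. Consequently, each level set of $u_i$ in $D_i$ is a single noncontractible curve in $Z$, and its length $L_i(t)$ is at least some $\ell_0>0$.

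\smallskip
\emph{Step 2: convergence.} Testing the equation of $u_i$ with $u_i-v_i$ shows that $\nabla u_i$ is bounded in $L^2$. Testing the equation of $u$ with the same function, we get
\[
\int_{D_i}\langle A_i(\nabla u_i)-A_i(\nabla v_i),\nabla u_i-\nabla v_i\rangle=\int_{D_i}\langle A(\nabla u)-A_i(\nabla v_i),\nabla u_i-\nabla v_i\rangle .
\]
The fields $\mathbf 1_{D_i}(A(\nabla u)-A_i(\nabla v_i))$ are uniformly bounded and tend to zero a.e.; recall that $\nabla u=0$ a.e.\ on $\{u=b_l\}$. So the right-hand side tends to zero. Along a subsequence, the nonnegative integrand on the left then tends to zero a.e.\ in $\Om$. Since the $F_i$ are increasing and converge to the strictly increasing $F$, this forces $\nabla u_i-\nabla v_i\to0$ a.e. By the $L^2$ bound and the Poincar\'e inequality, $u_i-v_i\to0$ in $W^{1,1}$. Thus, along a further subsequence,
\begin{equation}\label{ae}
u_i\to u\quad\hbox{and}\quad\nabla u_i\to\nabla u\qquad\hbox{a.e.\ in }\{b_1<u<b_2\}.
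\end{equation}

\emph{Step 3: a uniform lower gradient bound.} Let $f_i=1/|\nabla u_i|$ and fix a small $\ep>0$. Take $0\le\vp\in C_c^\infty(b_1,b_2)$ equal to $1$ on $[b_1+\ep,b_2-\ep]$. By the coarea formula,
\[
\int_{b_1}^{b_2}L_i\,dt=\int_{D_i}|\nabla u_i|\le C,\qquad\int_{b_1}^{b_2}\Big(\int_{\{u_i=t\}}f_i\Big)dt\le\operatorname{Area}(Z).
\]
By~\eqref{L12} and $K\le0$,
\[
\int_{b_1}^{b_2}\vp\,\Big(\int_{\{u_i=t\}}(f_i)_\tau^2\Big)dt\le\int_{b_1}^{b_2}\vp L_i''\,dt=\int_{b_1}^{b_2}\vp''L_i\,dt\le C_\ep .
\]
Hence each of the intervals $(b_1+\ep,b_1+2\ep)$ and $(b_2-2\ep,b_2-\ep)$ contains a level on which $L_i$, $\int f_i$ and $\int(f_i)_\tau^2$ are bounded independently of $i$. On these two curves,
\[
\max f_i\le\frac1{\ell_0}\int f_i+\Big(L_i\int(f_i)_\tau^2\Big)^{1/2}\le C'_\ep .
\]
By~\eqref{struct}, $\log f_i$ is a subsolution of a linear divergence form equation whose coefficient matrix is smooth and positive definite. The maximum principle therefore gives $f_i\le C_\ep'$ between the two curves.

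\smallskip
\emph{Step 4: conclusion.} By~\eqref{ae}, $1/C'_\ep\le|\nabla u|\le s_0$ a.e.\ in $\{b_1+2\ep<u<b_2-2\ep\}$. In this open set $u$ solves an equation with a nondegenerate $a$. So it is of class $C^1\cap W^{2,2}_{loc}$ there, and $\nabla u\ne0$. Since $b_1$, $b_2$ and $\ep$ are arbitrary, the first assertion follows. Each level set is now a finite union of closed curves. If one of them were contractible, or if two were noncontractible, the maximum principle would make $u$ constant on the disc or annulus they bound, which is impossible.
\end{proof}

\section{Isoperimetric inequalities in higher dimensions}

\subsection{Intrinsic volumes}

Let $\si_j$ be the $j$-th elementary symmetric function of $\kappa=(\kappa_1,\dots,\kappa_{n-1})$, with $\si_0=1$ and $\si_n=0$. The exponents $m_d$ come from the following inequality. The monotonicity~\eqref{yu} used in its proof is a consequence of a theorem of Yu on rejective sampling~\cite[Theorem 1]{yu}; we include the short argument.

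\begin{lem}\label{lem-alg}
Let $\kappa_i\ge0$, $1\le d\le n-1$ and $j=n-1-d$. Then
\[
\si_j\Big((j+2)\si_{j+2}+\frac{\si_1\si_{j+1}}\beta\Big)\ge(1-m_d)(j+1)\si_{j+1}^2 .
\]
\end{lem}

\begin{proof}
By continuity we may assume that all $\kappa_i>0$. Put $q_l=(l+1)\si_{l+1}/\si_l$. We must show that
\[
q_{j+1}+\frac{q_0}\beta\ge\min\Big\{\frac{j+1}\beta,\ \frac{d-1}d+\frac{n-1}{d\beta}\Big\}\,q_j .
\]
We claim that
\begin{equation}\label{yu}
jq_{j+1}+q_0\ge(j+1)q_j .
\end{equation}
This is trivial for $j=0$. Let $j\ge1$, and write $(\kappa|i)$ for $\kappa$ with the $i$-th entry deleted. We have
\[
\si_1\si_j-(j+1)\si_{j+1}=\sum_i\kappa_i^2\si_{j-1}(\kappa|i),\qquad j\si_j=\sum_i\kappa_i\si_{j-1}(\kappa|i).
\]
So $(q_0-q_j)/j$ is the mean of the $\kappa_i$ with weights $\kappa_i\si_{j-1}(\kappa|i)$. Passing from $j$ to $j+1$ multiplies these weights by $\si_j(\kappa|i)/\si_{j-1}(\kappa|i)$. By Newton's inequalities, $\si_j/\si_{j-1}$ is nondecreasing in each variable, so these factors are ordered oppositely to the $\kappa_i$. Chebyshev's sum inequality gives $(q_0-q_{j+1})/(j+1)\le(q_0-q_j)/j$, which is~\eqref{yu}.

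If $\beta\ge j$, then $q_{j+1}+q_0/\beta\ge(jq_{j+1}+q_0)/\beta\ge(j+1)q_j/\beta$. If $\beta<j$, we also use Newton's inequality $q_0/(n-1)\ge q_j/d$, and get
\[
q_{j+1}+\frac{q_0}\beta\ge\frac{j+1}jq_j+\Big(\frac1\beta-\frac1j\Big)\frac{n-1}d\,q_j=\Big(\frac{d-1}d+\frac{n-1}{d\beta}\Big)q_j.\qedhere
\]
\end{proof}

Consider a smooth function without critical points whose level sets bound convex bodies in $\R^n$, and let $\kappa$ be their principal curvatures. For $d<n$ and $j=n-1-d$, the intrinsic volume $V_d$ is a constant multiple of $Q:=\int\si_j$. The level sets move with normal speed $f$. So the area element has logarithmic derivative $\si_1f$, and
\[
\partial_t\si_{j+1}=-\div_\Sigma(T_j\nabla^\Sigma f)-\big(\si_1\si_{j+1}-(j+2)\si_{j+2}\big)f,
\]
where $T_j=\partial\si_{j+1}/\partial h\ge0$ is the Newton tensor; see Reilly~\cite{re}. Since $\partial_tf=ff_\nu$, we obtain
\begin{equation}\label{Q}
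\begin{aligned}
Q'&=(j+1)\int\si_{j+1}f,\\
Q''&=(j+1)\int\Big(T_j(\nabla^\Sigma f,\nabla^\Sigma f)+(j+2)\si_{j+2}f^2+\si_{j+1}ff_\nu\Big).
\end{aligned}
\end{equation}
For $d=n$ we let $Q$ be the enclosed volume. Then
\begin{equation}\label{Qn}
Q'=\int f,\qquad Q''=\int(\si_1f^2+ff_\nu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Fix $t_1<b_1<b_2<t_2$. The convex body $C_{b_1}$ lies in the interior of $C_{b_2}$. Let $v$ be the $p$-harmonic function, $p=\beta+1$, in the ring $\operatorname{int}C_{b_2}\setminus C_{b_1}$, with $v=b_1$ on $C_{b_1}$ and $v=b_2$ on $\partial C_{b_2}$. By Lewis's theorem~\cite{lew}, $v$ is continuous on $C_{b_2}$, it is real analytic without critical points in the ring, and the sets $\{v\le t\}$ are convex.

\smallskip
\emph{Step 1: the inequality for $v$.} By~\eqref{eq}, $f_\nu=\si_1f/\beta$. For $d=n$, \eqref{Qn} gives $Q''\ge0$, and $m_n=1$. For $d<n$, put $X=(j+2)\si_{j+2}+\si_1\si_{j+1}/\beta$. Lemma~\ref{lem-alg}, the Cauchy--Schwarz inequality and~\eqref{Q} give
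\[
(1-m_d)(Q')^2\le(j+1)\Big(\int\sqrt{\si_jX}\,f\Big)^2\le(j+1)\,Q\int Xf^2\le QQ''.
\]
So $\Theta_{m_d}(V_d(\{v\le t\}))$ is convex. At $t=b_l$ it tends to $\Theta_{m_d}(V_d(C_{b_l}))$, by the continuity of $V_d$.

\smallskip
\emph{Step 2: comparison.} Let $B=\{x\in G:b_1<u(x)<b_2\}$, an open subset of $C_{b_2}$. We have $|\nabla u|\le s_0<S$ on $B$. Redefining $F(s)=F(s_0)(s/s_0)^{\delta(s_0)}$ for $s\ge s_0$, we may assume that $S=\infty$ and still $\delta\le\beta$. By~\eqref{eq},
\[
\div A(\nabla v)=F(|\nabla v|)\,\si_1\,(1-\delta/\beta)\ge0\qquad\hbox{in the ring.}
\]
Moreover, $v\le u$ on $\partial B$ and on $B\cap C_{b_1}$. So for $\ep>0$ the function $(v-u-\ep)_+\mathbf 1_B$ has compact support in $B\setminus C_{b_1}$. We use it as a test function for $u$ and $v$. Strict monotonicity shows that it vanishes, so $v\le u$ in $B$.

It follows that $C_t\subset\{v\le t\}$ for $b_1<t<b_2$. By Step 1 and the monotonicity of $V_d$, the function $\Theta_{m_d}(V_d(C_t))$ lies below its chord over $[b_1,b_2]$. Hence it is convex.

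\smallskip
\emph{Step 3: sharpness.} Suppose that $\Theta_m(V_d(C_t))$ is convex for all solutions in smooth convex rings. Let $P$ be a solid ellipsoid or a point, let $\mathbb B$ be the unit ball, and put $W(r)=Q(P+r\mathbb B)$. Apply Lemma~\ref{lem-thin} to $\Sigma=\partial(P+\mathbb B)$ and $f\equiv1/s$. For small $|t|$, the level set $\{U=t\}$ bounds a convex body $Y_t$. The hulls associated with $u_\ep$ satisfy $C_t\to Y_{\pm\ep}$ as $t\to\pm\ep$, and $C_0\supset Y_{-\eta\ep^2}$. Therefore
\[
\Theta_m(Q(Y_\ep))+\Theta_m(Q(Y_{-\ep}))-2\Theta_m(Q(Y_{-\eta\ep^2}))\ge0.
\]
Divide by $\ep^2$, and let first $\ep\to0$, then $\eta\to0$, and then $\delta(s)\to\beta$. For $d<n$, formulas~\eqref{Q} give
\begin{equation}\label{nec}
(1-m)W'(1)^2\le W(1)\Big(W''(1)+\frac{j+1}\beta\int_\Sigma\si_1\si_{j+1}\Big),
\end{equation}
where $W'(1)=(j+1)\int_\Sigma\si_{j+1}$ and $W''(1)=(j+1)(j+2)\int_\Sigma\si_{j+2}$. If $P$ is a point, then $W(r)=W(1)r^d$ and $\si_1=n-1$. So~\eqref{nec} yields $m\ge\frac1d(1-\frac{n-1}\beta)$.

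For general $P$ we have $0<\kappa_i\le1$ on $\Sigma$, and hence $\si_1\si_{j+1}\le(j+2)\si_{j+2}+(j+1)\si_{j+1}$. Thus
\[
(1-m)W'(1)^2\le W(1)\Big(\big(1+\tfrac1\beta\big)W''(1)+\frac{n-d}\beta W'(1)\Big).
\]
By~\eqref{Qn} this also holds for $d=n$. By Steiner's formula, $W(r)=\sum_{i=0}^dc_iV_i(P)r^{d-i}$ with constants $c_i>0$. Let $P$ tend to a $(d-1)$-dimensional ball of radius $R$, and then let $R\to\infty$. The term $i=d-1$ dominates, so $W'(1)/W(1)\to1$ and $W''(1)/W(1)\to0$. We get $m\ge1-\frac{n-d}\beta$. Hence $m\ge m_d$ in all cases.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm3}(1)]
Consider the catenoid $\{(y,z)\in\R^{n-1}\times\R:|y|=\varrho(z)\}$, where $\varrho$ is even and strictly convex, $\varrho(0)=1$ and $1+(\varrho')^2=\varrho^{2(n-2)}$. The Jacobi field $\langle x,\nu\rangle$ has the sign of $\varrho-z\varrho'$. It is positive on the neck and negative near both ends, so it has a compact nodal domain. On a slightly larger domain the first Dirichlet eigenvalue of the Jacobi operator is negative. Hence there is a smooth compactly supported $\phi\ge0$ with $\int(|\nabla\phi|^2-|h|^2\phi^2)<0$.

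Close up a compact piece of the catenoid containing a neighbourhood of $\operatorname{supp}\phi$ to a smooth embedded sphere $\Sigma$. Put $f=c+N\phi$ with $c>1/S$. Since $H=0$ on $\operatorname{supp}\phi$,
\[
L_2=N^2\int_\Sigma(|\nabla\phi|^2-|h|^2\phi^2)+O(N)<0
\]
for large $N$. Lemma~\ref{lem-test} with $\Theta(x)=x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(2)]
We approximate the potential of two point charges by potentials of convex rings. We use the fact that distributional limits of convex functions are convex. Let first $n=3$, with coordinates $x=(y,z)\in\R^2\times\R$ and $r=|y|$. Put $e=(0,0,1)$ and $G=\{r<R,\ |z|<R\}$.

\smallskip
\emph{Step 1: two point charges.} Let $v$ be the sum of the Euclidean Green functions of $G$ with poles $\pm e$. It differs from $\frac1{4\pi}(|x-e|^{-1}+|x+e|^{-1})$ by a harmonic function of size $O(1/R)$. The only critical point of the latter sum is the origin, and it is nondegenerate. So we can fix $R$ so large that the origin is the only critical point of $v$ on the level $t_0=v(0)$ and, by symmetry,
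\[
v=t_0+c\,(2z^2-r^2)+O(|x|^4),\qquad c>0 .
\]
For $t>t_0$ close to $t_0$ we have $L'(t)=-\int_{\{v=t\}}\nabla^2v(\nu,\nu)/|\nabla v|^2$. For $q=2z^2-r^2$,
\[
\frac{\nabla^2q(\nabla q,\nabla q)}{|\nabla q|^2}=\frac{16z^2-2r^2}{4z^2+r^2}\ge2\qquad\hbox{where }q\ge0,\ x\neq0.
\]
Hence $\nabla^2v(\nu,\nu)/|\nabla v|^2\ge c'|x|^{-2}$ on $\{v>t_0\}$ near the origin, with $c'>0$. The surface $\{v=t_0\}$ is asymptotic to a cone at the origin, so $|x|^{-2}$ is not integrable on it. The part of $L'(t)$ away from the origin stays bounded. By Fatou's lemma, $L'(t)\to-\infty$ as $t\downarrow t_0$. So $L$ does not agree a.e.\ with a convex function on $(0,\infty)$.

\smallskip
\emph{Step 2: a convex dumbbell.} For $0<\mu\le\ep<1/2$ consider on $\R^3$ the metric
\[
g=dy^2+\chi(r)^2dz^2,\qquad\chi(r)=1+\ep\sqrt{r^2+\mu^2}.
\]
It is a warped product over $\R^2$ with a smooth positive convex warping function, so it is a Cartan--Hadamard metric~\cite{bo}. Along its geodesics, $\chi^2\dot z$ is constant and $\ddot r\ge\chi\chi'\dot z^2$ where $r>0$. Thus $z$ is monotone and $r$ is convex, and $G$ is convex.

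Let $\varrho\ge\mu$ be a smooth even function with $\varrho''\le\ep/2$, which equals $\mu$ exactly on $[-1+\ep,1-\ep]$. We claim that $E=\{|z|\le1,\ r\le\varrho(z)\}$ is convex. A geodesic with endpoints in $E$ stays in $\{|z|\le1\}$. If $\dot z\equiv0$, it stays in $E$ because $r$ is convex. Otherwise $\dot z$ never vanishes. At a positive maximum of $r-\varrho(z)$ we would have $\dot r=\varrho'\dot z$ and $r>\mu$, so $\chi\chi'\ge\ep/\sqrt2$. Since $\ddot z=-2(\chi'/\chi)\dot r\dot z$, the second derivative of $r-\varrho(z)$ there would be at least
\[
\Big(\chi\chi'-\varrho''+2\frac{\chi'}{\chi}(\varrho')^2\Big)\dot z^2>0,
\]
a contradiction. This proves the claim.

\smallskip
\emph{Step 3: convergence.} Let $v_\ep$ be the multiple of the $g$-capacitary potential of $E$ in $G$ for which the measure $\lambda_\ep=-\Delta_gv_\ep$ has mass $2$. Put $E'=E\cap\{|z|\le1-\ep\}$. The equilibrium measure of $E$ gives $E'$ mass at most $\capa E'$, so $\lambda_\ep(E')\le2\capa E'/\capa E$. As $\mu\to0$ with $\varrho-\mu$ fixed, $E'$ shrinks to a segment and $\capa E'\to0$, while $\capa E$ stays bounded below. Choose $\mu=\mu(\ep)$ so that $\lambda_\ep(E')\le\ep$.

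Now let $\ep\to0$. By symmetry, $\lambda_\ep$ converges weakly to the sum of the unit masses at $\pm e$, and $g$ converges uniformly on $G$ to the Euclidean metric. The $v_\ep$ are bounded in $W^{1,q}_0(G)$ for $q<3/2$ by~\cite{lsw}, and passing to the limit in the equation gives $v_\ep\to v$ in $L^1$. Also $\max v_\ep=2/\capa E\to\infty$. So for each $T>0$ and small $\ep$,
\[
\int_G|\nabla\min(v_\ep,T)|_g^2\,d\mathrm{vol}_g=2T=\int_G|\nabla\min(v,T)|^2dx .
\]
Hence the truncations converge strongly in $W^{1,2}$. By the coarea formula, the area functions of the $v_\ep$ converge to that of $v$ as distributions on $(0,\infty)$. By Step 1, one of them is not convex. This settles the case $n=3$.

\smallskip
\emph{Step 4: higher dimensions.} Fix such an example $G\setminus E\subset M^3$, with capacitary potential $u$ and area function $L$. Let $B_\rho\subset\R^{n-3}$ be the ball of radius $\rho$. Let $u_\rho$ be the capacitary potential of the convex ring $(G\times B_{\rho+1})\setminus(E\times\overline{B_\rho})$ in $M^3\times\R^{n-3}$. Comparison with $u$ times a cutoff function shows that its energy is at most $(\capa E+o(1))|B_\rho|$ as $\rho\to\infty$. Since $u$ is harmonic on each slice,
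\[
\int_{G\times B_\rho}|\nabla u_\rho|^2=|B_\rho|\capa E+\int_{G\times B_\rho}|\nabla(u_\rho-u)|^2 .
\]
So the last integral, and the energy of $u_\rho$ outside $G\times B_\rho$, are $o(|B_\rho|)$. By the Poincar\'e inequality on the slices and the coarea formula, the area functions of the $u_\rho$, divided by $|B_\rho|$, converge to $L$ as distributions. They cannot all be convex.
\end{proof}

\section*{Appendix A}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

Here we construct the solutions used in the sharpness proofs. Neither $a$ nor the metric is assumed analytic, so the Cauchy--Kovalevskaya theorem is not available, and we use barriers on thin annuli. Let $\Sigma\subset M^n$ and $f\in C^\infty(\Sigma)$, $f>1/S$, be as in Lemma~\ref{lem-test}.

\begin{lem}\label{lem-thin}
For every $\eta>0$ there is a smooth function $U$ near $\Sigma$ such that
\[
U=0,\qquad\nabla U=\frac\nu f,\qquad\Big|\partial_\nu\frac1{|\nabla U|}-\frac{Hf}{\delta(1/f)}\Big|<\eta\qquad\hbox{on }\Sigma,
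\]
with the following property. For small $\ep>0$ there is an $a$-harmonic function $u_\ep\in C^1(\overline{\Om_\ep})$ on the annulus $\Om_\ep=\{|U|<\ep\}$ such that $u_\ep=U$ on $\partial\Om_\ep$,
\[
|u_\ep-U|\le\eta\ep^2,\qquad\hbox{and}\qquad\lim_{\ep\to0}\ \sup_{\Om_\ep}|\nabla u_\ep-\nabla U|=0 .
\]
\end{lem}

\begin{proof}
Let $r$ be the signed distance from $\Sigma$. Put $U=r/f+br^2$, where $b\in C^\infty(\Sigma)$ and $f$ are extended as constants along the normal geodesics. On $\Sigma$ we have $\partial_\nu|\nabla U|^{-1}=-2bf^2$. Since $Hf/\delta(1/f)$ is continuous, a suitable $b$ exists.

Replace $a$ by a nondegenerate function which agrees with it on a neighbourhood of the range of $1/f$. Let $u_\ep$ solve the modified equation in $\Om_\ep$ with boundary values $U$. Consider
\[
U^\pm=U\pm\eta(\ep^2-U^2).
\]
Their gradients do not depend on $\ep$. On $\Sigma$ we have $\nabla U^\pm=\nabla U$ and $\partial_\nu|\nabla U^\pm|^{-1}=\partial_\nu|\nabla U|^{-1}\pm2\eta$. By~\eqref{eq} and continuity, $U^+$ is a supersolution and $U^-$ is a subsolution in a fixed neighbourhood of $\Sigma$. Hence $U^-\le u_\ep\le U^+$ for small $\ep$, which is the first estimate.

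The equation and the length of the gradient are invariant under $(g,u)\mapsto(\ep^{-2}g,u/\ep)$. After this rescaling, $\overline{\Om_\ep}$ is covered by charts of a fixed size in which the metric, the boundary and $U/\ep$ are bounded in $C^2$, uniformly in $\ep$. Also $|u_\ep/\ep|\le1$. By the local estimates recalled in Section 3, $(u_\ep-U)/\ep$ is uniformly bounded in $C^{1,\gamma}$. Its supremum is at most $\eta\ep$, so its gradient tends to zero uniformly, by interpolation. This is the second estimate. It also shows that, for small $\ep$, $u_\ep$ solves the original equation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-test}]
Take $U$ and $u_\ep$ from Lemma~\ref{lem-thin}, and put $\Lambda(t)=\mathcal H^{n-1}(\{U=t\})$. The variation formulas for area give $\Lambda(0)=L_0$, $\Lambda'(0)=L_1$ and
\[
\Lambda''(0)=\int_\Sigma\Big[|\nabla^\Sigma f|^2+\big(H^2-|h|^2-\Ric(\nu,\nu)\big)f^2+Hf\,\partial_\nu\frac1{|\nabla U|}\Big].
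\]
Thus $|\Lambda''(0)-L_2|\le\eta\int_\Sigma|H|f$.

For small $\ep$, the function $u_\ep$ has no critical points in $\overline{\Om_\ep}$. So its area function $L_\ep$ tends to $\Lambda(\pm\ep)$ at $\pm\ep$. Its flux $\Phi_\ep$, computed on $\{U=\ep\}$, tends to $\Phi_0$ as $\ep\to0$. The level set $\{u_\ep=0\}$ lies within distance $2\eta\ep^2\max f$ of $\Sigma$, and the nearest point projection maps it onto $\Sigma$. At distance $|r|$ this projection increases area by a factor of at most $1+C|r|$. Hence $L_\ep(0)\ge L_0-C\eta\ep^2$, with $C$ independent of $\eta$ and $\ep$. The assumed convexity now gives
\[
\Theta\Big(\frac{\Lambda(\ep)}{\Phi_\ep}\Big)+\Theta\Big(\frac{\Lambda(-\ep)}{\Phi_\ep}\Big)-2\,\Theta\Big(\frac{L_0-C\eta\ep^2}{\Phi_\ep}\Big)\ge0 .
\]
Dividing by $\ep^2$, and letting first $\ep\to0$ and then $\eta\to0$, we obtain~\eqref{test}.
\end{proof}

\end{document}
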